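\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,a4wide,algorithm,algorithmic,natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem*{remark}{Remarks}
\newenvironment{protocol}[1][htb]{\floatname{algorithm}{Protocol}\begin{algorithm}[#1]}{\end{algorithm}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\tr}{tr}

\title{Logarithmic regret for exp-concave losses\\ with two evaluations per round}
\author{Claude}
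\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study online optimization of exp-concave losses over a convex body in $\R^d$, when only $m$ values of each loss function are revealed. Logarithmic regret was known with $d+1$ evaluations, or with two evaluations under strong convexity. For two evaluations and exp-concave losses, the best available guarantee grew as $\sqrt T$. We show that two evaluations suffice for logarithmic regret, and we determine the optimal rate. For Lipschitz exp-concave losses and $2\le m\le d+1$, the minimax regret is of order $(d^2/m)\log T$ once $T$ exceeds a polynomial in $d$. Our strategy is a Newton-type method. It needs no smoothness, and its guarantee holds with high probability against adaptive adversaries. We also prove that exp-concavity alone, with no bound on the losses or their gradients, allows regret $\cO((d^3/m)\log^3T)$. This covers portfolio selection when the investor learns the returns of only two portfolios each day.
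\end{abstract}

\section{Introduction}

We consider online convex optimization with limited access to the loss functions. The decision set $\cX\subset\R^d$ is compact and convex, with non-empty interior. In round $t$ the learner plays a point $z_t\in\cX$, and learns the value of the loss $f_t$ at $m$ points of its choice (Protocol~\ref{prot}).

\begin{protocol}
\caption{The game with $m$ evaluations per round.}\label{prot}
\begin{algorithmic}
\FOR{$t=1,\dots,T$}
\STATE The adversary picks $f_t$. It may use the previous rounds, but not the random draws that the learner makes in round $t$.
\STATE The learner picks a play $z_t\in\cX$ and, simultaneously, queries $q_{t,1},\dots,q_{t,m}\in\cX$.
\STATE The learner incurs $f_t(z_t)$ and observes $f_t(q_{t,1}),\dots,f_t(q_{t,m})$.
\ENDFOR
\end{algorithmic}
\end{protocol}

Depending on the application, queries may be free or may have to be paid for. We cover both cases by defining
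\[
\cR_T=\sum_{t=1}^Tf_t(z_t)-\inf_{y\in\cX}\sum_{t=1}^Tf_t(y),\qquad
\cR_T^+=\sum_{t=1}^T\max_{i\le m}f_t(q_{t,i})-\inf_{y\in\cX}\sum_{t=1}^Tf_t(y).
\]
Our upper bounds are on $\cR_T^+$, and our strategies play one of their queries. Our lower bound is on $\cR_T$, with no constraint linking $z_t$ to the queries. Both therefore apply to the usual convention in which the learner pays the average of the queried losses.

\begin{assumption}[Exp-concavity]\label{as:exp}
For some $\eta>0$, each $f_t:\cX\to(-\infty,+\infty]$ is finite in the interior of $\cX$, and $\exp(-\eta f_t)$ is concave.
\end{assumption}

\begin{assumption}[Lipschitz losses]\label{as:lip}
The set $\cX$ has diameter at most $D$, and each $f_t$ is $G$-Lipschitz for the Euclidean norm.
\end{assumption}

\begin{remark}
Least squares and logistic regression with bounded data satisfy both assumptions. The portfolio loss $x\mapsto-\log\ip{p_t}{x}$ satisfies only the first. For $d>1$ none of these losses is strongly convex, since each is curved in a single direction, which changes from round to round.
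\end{remark}

With full information, Assumption~\ref{as:exp} gives regret $\cO(d\log T)$ \citep{hak}. Under limited feedback, \citet{sb} discovered a threshold for \emph{finitely many} experts: with one observed loss per round the regret is of order $\sqrt T$, while with two it is bounded. Whether a second observation has the same effect on a convex decision set was not known. The exp-concave case of multi-point feedback is listed as open by \citet{he} and by \citet{yu}.

We show that it does, and we find the exact price of partial feedback. Each missing evaluation is compensated in proportion: with $m\le d+1$ evaluations, the full-information rate $d\log T$ is multiplied by $d/m$. Figure~\ref{fig} collects the results.

\begin{figure}[!ht]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|l|l|c|c|c|}
\hline
Losses & Feedback & Earlier upper bound & Upper bound & Lower bound\\ \hline
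Assumptions~\ref{as:exp}, \ref{as:lip} & $2\le m\le d$ & $\sqrt{dT}$ [1] & $\frac{d^2}{m}\log T$ & $\frac{d^2}{m}\log T$\\
Assumptions~\ref{as:exp}, \ref{as:lip} & $m\ge d+1$ & $d\log T$ (smooth) [2] & $d\log T$ & $d\log T$\\
Assumption~\ref{as:exp} only & $2\le m\le d+1$ & --- & $\frac{d^3}{m}\log^3T$ & $\frac{d^2}{m}\log T$\\ \hline
\end{tabular}
\caption{Orders of the regret for fixed $\eta,G,D$; [1] is \citet{shamir17} and [2] is \citet{adx}. The last two columns are Theorems~\ref{thm:lip}, \ref{thm:gen} and~\ref{thm:low}. The lower bounds are for $T\gtrsim d^4$.}\label{fig}
\end{figure}

Section~\ref{sec:rel} reviews earlier work. Section~\ref{sec:lip} gives the strategy for Lipschitz losses, and Section~\ref{sec:gen} removes Assumption~\ref{as:lip}. The lower bound is in Section~\ref{sec:low}. Complete proofs are in the appendix.

\section{Discussion of related work}\label{sec:rel}

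\paragraph{Fast rates with limited advice:}
For bounded exp-concave losses, \citet{sb} compete with the best of $K$ experts with regret $\cO((K/m)\log(K/\delta))$, observing $m\ge3$ losses per round. They also obtain constant regret for $m=2$. They center each loss estimate at another observed loss, so that its variance can be paid for by curvature. We follow the same principle. Their theorem cannot be applied through a discretization of $\cX$, because its dependence on $K$ would produce a regret polynomial in $T$.

\paragraph{Multi-point bandit feedback:}
The model is due to \citet{adx}. They obtain logarithmic expected regret with two evaluations for strongly convex losses, and recover the full-information rates for smooth losses with $d+1$ evaluations. For convex Lipschitz losses, the two-point rate is $\sqrt{dT}$ \citep{duchi,shamir17}. In the strongly convex case, \citet{yu} improve the dependence on $d$ and \citet{ye} proves high-probability bounds. For exp-concave losses, \citet{liu} run the online Newton step on estimated gradients and get a rate of about $T^{2/3}$. \citet{he} reach $\cO(d\log T)$ with a constant number of \emph{quantum} queries. By our results, that rate improves on the best classical one by a factor $d$, and not by a power of $T$.

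\paragraph{Newton methods with one evaluation:}
If the learner observes only the loss of its own play, the regret is $\Omega(d\sqrt T)$ even for noisy strongly convex quadratics \citep{shamir13}. Second-order methods in that setting estimate the Hessian of a smoothed loss from a single value \citep{srn,lg,fokkema,ssnh}. Our matrix estimate has the same algebraic form. It is applied to a squared directional derivative, and its target is the outer product of the gradient.

\paragraph{Conic lifting and second-order bounds:}
Adding a coordinate and working on the cone generated by $\cX$ is a classical device from approachability \citep{gordon,abh}; see \citet{gko} for recent developments. Our central inequality, \eqref{eq:key} below, has the form of the guarantee of MetaGrad \citep{metagrad}, which requires the full gradient. The potential behind it is close to that of the second-order perceptron \citep{ccg}. What is new here is that such a bound can be obtained from one directional derivative per round.

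\paragraph{Regression from queries:}
For Gaussian linear regression with two queries per sample, \citet{shk} prove that the squared estimation error after $t$ samples is of order $d^2/t$, up to logarithmic factors. Our lower bound has the same statistical origin. It uses a different construction, which has bounded losses and handles every $m$.

\section{Main results: Algorithm for Lipschitz losses}\label{sec:lip}

Throughout, $T\ge16d$, $m\ge2$, and
\[
k=\min\{m-1,d\},\qquad n=d+1,\qquad \tau=1/T.
\]
We write $\norm{w}_A^2=\ip{w}{Aw}$, and $B(x,r)$ for a closed Euclidean ball. By translating and rescaling $\cX$, and dividing the losses by $GD$, we reduce to $G=D=1$ and
\begin{equation}\label{eq:round}
B(0,3r)\subset\cX\subset B(0,1)
\end{equation}
for some $r>0$. The radius $r$ affects the spacing of the queries, but not the regret bound.

Two nearby evaluations reveal one directional derivative. It is natural to form a gradient estimate $\hat g$ from it and to run the online Newton step with the matrices $\hat g\hat g^\top$. This fails because the mean of $\hat g\hat g^\top$ is nearly isotropic, whereas the loss may be curved only along the true gradient $g$. The learner would slow down in directions where it has gained no curvature. Our strategy rests on two changes.

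\medskip\noindent\textbf{Estimating the outer product:}
Let $\zeta$ be uniform on the sphere of radius $\sqrt d$ in $\R^d$, and put
\[
M(\zeta)=\frac{d+2}{2d}\,\zeta\zeta^\top-\frac12I_d .
\]
If $a=\ip{\gamma}{\zeta}$, then $\E[a\zeta]=\gamma$ and $\E[a^2M(\zeta)]=\gamma\gamma^\top$. One number thus gives unbiased estimates of a vector and of its outer product. The second estimate is indefinite and very noisy. We will show that the sum of these estimates nevertheless stays within a constant factor of the true sum, provided that the directions are drawn in the geometry of the current sum.

\medskip\noindent\textbf{Working on a cone:}
The estimation error at a comparator $y$ grows with its distance from the current iterate. This distance may be large in the middle of the game even if $y$ is optimal at the end, which obstructs high-probability bounds. We therefore lift the problem to $\R^n$. Let
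\[
\bar y=(y,1),\qquad \cC=\{\lambda\bar y:\lambda\ge0,\ y\in\cX\},\qquad J_x=[\,I_d,\,-x\,]\in\R^{d\times n}.
\]
A gradient $g$ at $x$ becomes the vector $v=J_x^\top g$, which satisfies $\ip{v}{\bar y}=\ip{g}{y-x}$. After lifting, the error at $y$ is governed by a norm of $\bar y$ that only increases with time, so its final value controls the whole past. For $L\in\R^n$ and $A\succ0$, we denote by $x(L,A)$ the point $x\in\cX$ such that
\begin{equation}\label{eq:leader}
\operatorname*{argmin}_{w\in\cC}\ \bigl\{2\ip{L}{w}+\norm{w}_A^2\bigr\}\in\R_+\bar x ,
\end{equation}
with $x(L,A)=0$ if the minimizer is $0$.

\begin{algorithm}[!ht]
\caption{Conic Newton method with $k+1$ evaluations}\label{alg:lip}
\begin{algorithmic}
\STATE \textbf{Input:} $\eps$.
\STATE \textbf{Initialize:} $L=0$, $A=4\eps^{-2}I_n$, $h=r^2T^{-12}$.
\FOR{$t=1,\dots,T$}
\STATE Let $x=x(L,A)$. Choose $U\in\R^{n\times d}$ with $U^\top AU=I_d$ and $U^\top A\bar x=0$.
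\STATE Draw independently $\xi$ uniform in $B(0,r)$, and $\zeta_1,\dots,\zeta_k$ uniform on the sphere of radius $\sqrt d$.
\STATE Let $u_i=J_xU\zeta_i$, and write $\varphi_t(y)=f_t((1-\tau)y+\tau\xi)$.
\STATE Play $(1-\tau)x+\tau\xi$. Observe $\varphi_t(x)$ and $\varphi_t(x+hu_i)$ for $i\le k$.
\STATE Let $a_i=(\varphi_t(x+hu_i)-\varphi_t(x))/h$ and
\[
\hat v=\frac1k\sum_{i=1}^ka_i\,AU\zeta_i,\qquad \hat H=\frac1k\sum_{i=1}^ka_i^2\,AU\,M(\zeta_i)\,U^\top A .
\]
\STATE Update $L\leftarrow L+\hat v$ and $A\leftarrow A+\hat H$.
\STATE If $A\not\succeq2\eps^{-2}I_n$, stop, and play and query $0$ in all remaining rounds.
\ENDFOR
\end{algorithmic}
\end{algorithm}

The perturbation $\xi$ takes care of non-smooth losses, as in the two-scale smoothing of \citet{duchi}. If $m>k+1$, the spare queries repeat the first one.

\begin{theorem}\label{thm:lip}
There are numerical constants $c,C>0$ with the following property. Under Assumptions~\ref{as:exp} and~\ref{as:lip}, run Algorithm~\ref{alg:lip} with $\eps^2=ck/(d^2\log T)$. For every $\delta\in[1/T,1)$, with probability at least $1-\delta$,
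\[
\cR_T^+\le C\Bigl(\frac1\eta+GD\Bigr)\frac dk\Bigl(d+\log\frac1\delta\Bigr)\log T .
\]
Moreover,
\[
\E[\cR_T^+]\le C\Bigl(\frac1\eta+GD\Bigr)\frac{d^2}{k}\log T .
\]
\end{theorem}

\begin{remark}
The algorithm uses neither $\eta$ nor $\delta$. A round costs $\cO(d^3)$ operations and one minimization of a convex quadratic over $\cC$. The comparator in $\cR_T^+$ is the best point for the realized losses, and it may depend on the learner's random draws.
\end{remark}

\begin{proof}[Sketch of proof]
Let $x_t$ be the point $x$ of round $t$, let $g_t=\nabla\varphi_t(x_t)$ and $v_t=J_{x_t}^\top g_t$, and let $V=4\eps^{-2}I_n+\sum_tv_tv_t^\top$. A matrix supermartingale shows that $V/2\preceq A\preceq2V$ at all times. Both $\hat v$ and $\hat H$ annihilate $\bar x_t$. Hence the minimum in \eqref{eq:leader} decreases by at most $\norm{\hat v}_{A^{-1}}^2$ per round, and these terms add up to about $(d^2/k)\log T$. The accumulated error $L-\sum_tv_t$ has a squared $V^{-1}$-norm of the same order. Together these facts give, simultaneously for all $y\in\cX$,
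\begin{equation}\label{eq:key}
\sum_t\ip{g_t}{x_t-y}\le\rho\,\Bigl(8\eps^{-2}+\sum_t\ip{g_t}{x_t-y}^2\Bigr)^{1/2},
\end{equation}
where $\rho^2$ is of order $(d/k)(d+\log(1/\delta))\log T$. Exp-concavity subtracts a multiple of $\sum_t\ip{g_t}{x_t-y}^2$ from the left-hand side, which leaves a regret of order $\rho^2$.
\end{proof}

\section{Main results: Algorithm for unbounded losses}\label{sec:gen}

We now keep only Assumption~\ref{as:exp}. We multiply the losses by $\eta$, so that $\eta=1$. By John's theorem, after an affine change of variables \eqref{eq:round} holds with $r=1/(3d)$.

The analysis of Section~\ref{sec:lip} needs $\norm{v}_{A^{-1}}\le\eps$ in every round. This may now fail, since gradients can be very large near the boundary. However, exp-concavity restricts the gradient of $\varphi_t$ at $x$ to the known set
\[
\Gamma(x)=\bigl\{g\in\R^d:\ \ip{g}{y-x}\le1\text{ for all }y\in(1+\tau/2)\cX\bigr\}.
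\]

\medskip\noindent\textbf{Auxiliary steps:}
Before each round, the learner checks whether some vector in $\Gamma(x)$ would be too large. If so, it processes a multiple of that vector as if it were an exactly observed gradient. This resembles a shallow cut in the ellipsoid method. It moves the iterate away from the boundary and increases $\det A$. We will see that each such step costs a constant in regret, and that their number is polylogarithmic in $T$.

\begin{algorithm}[!ht]
\caption{Conic Newton method for unbounded losses}\label{alg:gen}
\begin{algorithmic}
\STATE Run Algorithm~\ref{alg:lip}, with the following loop at the start of each round. Here $x$ always denotes the current value of $x(L,A)$.
\WHILE{some $g\in\Gamma(x)$ has $\norm{J_x^\top g}_{A^{-1}}>\eps$}
\STATE Scale $g$ down so that $v=J_x^\top g$ satisfies $\norm{v}_{A^{-1}}=\eps$.
\STATE Update $L\leftarrow L+v$ and $A\leftarrow A+vv^\top$.
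\ENDWHILE
\end{algorithmic}
\end{algorithm}

The loop always terminates. Indeed, each pass multiplies $\det A$ by $1+\eps^2$, whereas the sets $\Gamma(x)$ are uniformly bounded, so that $\det A$ grows at most polynomially in the number of passes. When $\cX$ is a polytope, the test reduces to checking one vector per facet.

\begin{theorem}\label{thm:gen}
There are numerical constants $c,C>0$ with the following property. Under Assumption~\ref{as:exp}, run Algorithm~\ref{alg:gen} with $\eps^2=ck/(d^2\log^2T)$. With probability at least $1-1/T$,
\[
\cR_T^+\le\frac C\eta\,\frac{d^3}{k}\,\log^3T .
\]
\end{theorem}

\paragraph{Discussion}
Take $\cX$ to be the simplex of weights on $K$ experts. For any exp-concave loss, bounded or not, observing the losses of two mixtures per round gives regret $\cO(K^3\log^3T)$ against the best \emph{convex combination} of the experts. In particular this holds for portfolio selection \citep{cover}, with no lower bound on the asset returns. For the squared loss on $[0,1]$ we have $GD=\cO(\sqrt K)$, and Theorem~\ref{thm:lip} gives expected regret $\cO(K^{5/2}\log T)$.

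\section{Lower bounds}\label{sec:low}

The rate of Theorem~\ref{thm:lip} cannot be improved, even for least squares with free queries and an oblivious adversary.

\begin{theorem}\label{thm:low}
Let $\cX=B(0,1)$, $\eta\in(0,1/4]$, $m\ge1$ and $m'=\min\{m,d\}$. For every strategy in Protocol~\ref{prot}, there is a fixed sequence of $2$-Lipschitz, $\eta$-exp-concave quadratic losses such that
\[
\E[\cR_T]\ge\frac{d^2}{16\,\eta\,m'}\,\log\Bigl(1+\frac{\eta^2m'T}{2d^3}\Bigr).
\]
\end{theorem}

\begin{remark}
For $m\ge2$ we have $m'\le2k$. For $T\ge(2d^3/\eta^2)^{4/3}$, the logarithm is at least $\frac14\log T$. In this range, Theorems~\ref{thm:lip} and~\ref{thm:low} show that the minimax expected regret over this class is
\[
\Theta\Bigl(\frac{d^2\log T}{\eta\,\min\{m-1,d\}}\Bigr),
\]
with numerical constants. In particular, the full-information rate $d\log T$ requires a number of evaluations proportional to $d$.
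\end{remark}

\section{Discussion and open questions}

\begin{itemize}
\item Without Assumption~\ref{as:lip}, our bounds differ by a factor $d\log^2T$. The excess comes from the number of auxiliary steps. We do not know whether unbounded losses are really harder.
\item The queries of a round are very close to each other. The proofs need the difference quotients only up to an error $T^{-4}$, so polynomial precision is enough. It would be useful to know how the regret depends on an imposed minimal spacing between the queries.
\item The confidence term in Theorem~\ref{thm:lip} is $(d/k)\log(1/\delta)\log T$. It is negligible for $\delta\ge e^{-d}$. For smaller $\delta$, can the factor $\log T$ be removed from it?
\item On the simplex, our strategies query mixtures of all $K$ experts. They therefore do not address the questions of \citet{sb} about plays supported on few experts.
\end{itemize}

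\begin{thebibliography}{99}\small
\bibitem[Abernethy et~al.(2011)]{abh} J.~Abernethy, P.~Bartlett and E.~Hazan. Blackwell approachability and no-regret learning are equivalent. \emph{COLT}, 2011.
\bibitem[Agarwal et~al.(2010)]{adx} A.~Agarwal, O.~Dekel and L.~Xiao. Optimal algorithms for online convex optimization with multi-point bandit feedback. \emph{COLT}, 2010.
\bibitem[Ahlswede and Winter(2002)]{aw} R.~Ahlswede and A.~Winter. Strong converse for identification via quantum channels. \emph{IEEE Trans. Inform. Theory}, 48, 2002.
\bibitem[Cesa-Bianchi et~al.(2005)]{ccg} N.~Cesa-Bianchi, A.~Conconi and C.~Gentile. A second-order perceptron algorithm. \emph{SIAM J. Comput.}, 34, 2005.
\bibitem[Cover(1991)]{cover} T.~Cover. Universal portfolios. \emph{Mathematical Finance}, 1, 1991.
\bibitem[Duchi et~al.(2015)]{duchi} J.~Duchi, M.~Jordan, M.~Wainwright and A.~Wibisono. Optimal rates for zero-order convex optimization: the power of two function evaluations. \emph{IEEE Trans. Inform. Theory}, 61, 2015.
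\bibitem[Fokkema et~al.(2024)]{fokkema} H.~Fokkema, D.~van der Hoeven, T.~Lattimore and J.~Mayo. Online Newton method for bandit convex optimisation. arXiv:2406.06506, 2024.
\bibitem[Freedman(1975)]{freedman} D.~Freedman. On tail probabilities for martingales. \emph{Ann. Probab.}, 3, 1975.
\bibitem[Gill and Levit(1995)]{gl} R.~Gill and B.~Levit. Applications of the van Trees inequality: a Bayesian Cram\'er--Rao bound. \emph{Bernoulli}, 1, 1995.
\bibitem[Gordon(2006)]{gordon} G.~Gordon. No-regret algorithms for online convex programs. \emph{NIPS}, 2006.
\bibitem[Grand-Cl\'ement et~al.(2026)]{gko} J.~Grand-Cl\'ement, J.~Kwon and F.~Orabona. Conic-lifting for learning-rate-free convex optimization. arXiv:2610.39531, 2026.
\bibitem[Hazan et~al.(2007)]{hak} E.~Hazan, A.~Agarwal and S.~Kale. Logarithmic regret algorithms for online convex optimization. \emph{Machine Learning}, 69, 2007.
\bibitem[He et~al.(2024)]{he} J.~He, C.~Liu, X.~Liu, L.~Li and J.~Lui. Quantum algorithm for online exp-concave optimization. \emph{ICML}, 2024.
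\bibitem[Lattimore and Gy\"orgy(2023)]{lg} T.~Lattimore and A.~Gy\"orgy. A second-order method for stochastic bandit convex optimisation. \emph{COLT}, 2023.
\bibitem[Liu et~al.(2018)]{liu} B.~Liu, J.~Li, Y.~Song, X.~Liang, L.~Jian and H.~Liu. Online Newton step algorithm with estimated gradient. arXiv:1811.09955, 2018.
\bibitem[Saad and Blanchard(2022)]{sb} E.~M.~Saad and G.~Blanchard. Constant regret for sequence prediction with limited advice. arXiv:2210.02256, 2022.
\bibitem[Schmidt-Hieber and Koolen(2023)]{shk} J.~Schmidt-Hieber and W.~Koolen. Hebbian learning inspired estimation of the linear regression parameters from queries. arXiv:2311.03483, 2023.
\bibitem[Shamir(2013)]{shamir13} O.~Shamir. On the complexity of bandit and derivative-free stochastic convex optimization. \emph{COLT}, 2013.
\bibitem[Shamir(2017)]{shamir17} O.~Shamir. An optimal algorithm for bandit and zero-order convex optimization with two-point feedback. \emph{JMLR}, 18, 2017.
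\bibitem[Suggala et~al.(2021)]{srn} A.~Suggala, P.~Ravikumar and P.~Netrapalli. Efficient bandit convex optimization: beyond linear losses. \emph{COLT}, 2021.
\bibitem[Suggala et~al.(2024)]{ssnh} A.~Suggala, Y.~J.~Sun, P.~Netrapalli and E.~Hazan. Second order methods for bandit optimization and control. arXiv:2402.08929, 2024.
\bibitem[van Erven and Koolen(2016)]{metagrad} T.~van Erven and W.~Koolen. MetaGrad: multiple learning rates in online learning. \emph{NIPS}, 2016.
\bibitem[Ye(2026)]{ye} H.~Ye. Logarithmic high-probability regret for online convex optimization with two-point bandit feedback. arXiv:2603.25029, 2026.
\bibitem[Yu et~al.(2026)]{yu} H.~Yu, Y.-H.~Yan and P.~Zhao. Improved dimension dependence for bandit convex optimization with gradient variations. arXiv:2602.04761, 2026.
\end{thebibliography}

\newpage
\appendix
\noindent{\bf\Large Appendix: detailed proofs}

\section{Notation}\label{app:not}

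We treat the two algorithms together. The \emph{Lipschitz case} is the normalized setting of Section~\ref{sec:lip}, and the \emph{general case} is that of Section~\ref{sec:gen}. We take $c\le2^{-21}$, so that $d\eps^2\le2^{-21}$ in both cases. For a matrix, $\norm{\cdot}$ is the operator norm.

\begin{itemize}
\item A \emph{step} is one update of $(L,A)$. It is \emph{real} if it uses the evaluations of a round, and \emph{auxiliary} if it is a pass of the loop in Algorithm~\ref{alg:gen}. There are at most $T$ real steps.
\item We write $L_s,A_s,x_s$ for the values before step $s$, and $\hat v_s,\hat H_s$ for the increments. We let $U_s$ be a matrix with $U_s^\top A_sU_s=I_d$ and $U_s^\top A_s\bar x_s=0$, equal to the algorithm's choice in a real step.
\item In a real step of round $t$, let $g_s=\nabla\varphi_t(x_s)$. It exists almost surely, because $f_t$ is convex and $\xi$ has a density. In an auxiliary step, $g_s$ is the rescaled vector $g$. In both cases,
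\[
v_s=J_{x_s}^\top g_s,\qquad \gamma_s=U_s^\top v_s,\qquad V_s=4\eps^{-2}I_n+\sum_{j<s}v_jv_j^\top .
\]
\item The \emph{ideal} increments $\hat v_s^\circ,\hat H_s^\circ$ of a real step are obtained by replacing each $a_i$ with $a_i^\circ=\ip{g_s}{u_i}=\ip{\gamma_s}{\zeta_i}$. In an auxiliary step, $\hat v_s^\circ=\hat v_s=v_s$ and $\hat H_s^\circ=\hat H_s=v_sv_s^\top$.
\item Let $\sigma$ be the first index $s$ for which
\begin{equation}\label{eq:sand}
V_s/2\preceq A_s\preceq2V_s
\end{equation}
fails, with $\sigma=\infty$ if there is none. Steps $s<\sigma$ are called \emph{regular}. Since \eqref{eq:sand} implies $A_s\succeq2\eps^{-2}I_n$, the algorithm does not stop early if $\sigma=\infty$. In the analysis, we set $v_s$, $\gamma_s$ and all increments to zero for $s\ge\sigma$ and after the end of the game.
\item The $\sigma$-field $\cG_s$ contains everything that precedes the draw of the $\zeta_i$ in step $s$, including $f_t$ and $\xi$ if the step is real. Thus $A_s$, $v_s$ and $V_{s+1}$ are $\cG_s$-measurable. We write $\E_s=\E[\,\cdot\mid\cG_s]$.
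\end{itemize}

The columns of $U_s$, together with $\bar x_s/\norm{\bar x_s}_{A_s}$, form an $A_s$-orthonormal basis. Moreover $\ip{v_s}{\bar x_s}=0$. Hence, for all $z\in\R^d$ and $w\in\R^n$,
\begin{equation}\label{eq:iso}
v_s=A_sU_s\gamma_s,\qquad \norm{A_sU_sz}_{A_s^{-1}}=\norm z,\qquad \norm{U_s^\top A_sw}\le\norm w_{A_s}.
\end{equation}
In particular, $\norm{\gamma_s}=\norm{v_s}_{A_s^{-1}}$.

\section{Some preliminary technical results}

\begin{lemma}\label{lem:curv}
Let $\psi(u)=\frac14\min\{u^2,|u|\}$. Let $\varphi$ be finite and $\eta$-exp-concave on a convex set, with gradient $g$ at $x$. For every $y$ in this set, the number $\ell=\ip g{y-x}$ satisfies $\eta\ell<1$ and
\[
\varphi(x)-\varphi(y)\le-\ell-\psi(\eta\ell)/\eta .
\]
\end{lemma}

\begin{proof}
Concavity gives $0<e^{-\eta\varphi(y)}\le e^{-\eta\varphi(x)}(1-\eta\ell)$. It remains to check that $\log(1-u)\le-u-\psi(u)$ for $u<1$. For $u\ge0$ we have $\log(1-u)\le-u-u^2/2$. For $u=-b<0$ we have
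\[
b-\log(1+b)=\int_0^b\frac{z}{1+z}\,dz\ge\frac{b^2}{2(1+b)}\ge\psi(b).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:sphere}
Let $\zeta$ be uniform on the sphere of radius $\sqrt d$, let $\gamma,\omega\in\R^d$, and put $a=\ip\gamma\zeta$. Then
\[
\E[a\zeta]=\gamma,\qquad \E\norm{a\zeta}^2=d\norm\gamma^2,\qquad \E[a^2\ip\omega\zeta^2]\le3\norm\gamma^2\norm\omega^2,
\]
\[
\E[a^2M(\zeta)]=\gamma\gamma^\top,\qquad \norm{M(\zeta)}\le d,\qquad \E[a^4M(\zeta)^2]\preceq16d\norm\gamma^4I_d .
\]
\end{lemma}

\begin{proof}
We use the standard identities $\E[\zeta\zeta^\top]=I_d$ and
\[
\E[a^2\zeta\zeta^\top]=\frac d{d+2}\bigl(\norm\gamma^2I_d+2\gamma\gamma^\top\bigr).
\]
They give the first four claims. The eigenvalues of $M(\zeta)$ are $(d+1)/2$ along $\zeta$ and $-1/2$ on its orthogonal complement. So $\norm{M(\zeta)}\le d$ and $M(\zeta)^2\preceq d\,\zeta\zeta^\top+I_d/4$. For a unit vector $e$, the fourth and sixth moments of $\ip e\zeta$ are at most $3$ and $15$. H\"older's inequality then gives $\E[a^4\ip e\zeta^2]\le15\norm\gamma^4$, and the last claim follows.
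\end{proof}

The next lemma reduces function values to directional derivatives.

\begin{lemma}\label{lem:fd}
In each regular real step, all queries belong to $\cX$, and their losses are at most $\varphi_t(x_s)+\tau$. Also $\varphi_t(y)\le f_t(y)+2\tau$ for all $y\in\cX$. With probability at least $1-T^{-2}$, in all regular real steps and for all $i\le k$,
\begin{equation}\label{eq:fd}
|a_i-a_i^\circ|\le T^{-4}.
\end{equation}
\end{lemma}

\begin{proof}
Let $p=(1-\tau)x_s$. By \eqref{eq:round}, $B(p,3\tau r)\subset\cX$. Since $A_s\succeq2\eps^{-2}I_n$ and $\norm{J_{x_s}}\le\sqrt2$, we have $\norm{u_i}\le\eps\sqrt d\le1$. As $h\le\tau r$, all queries lie in $B(p,2\tau r)$.

On this ball, $f_t$ is Lipschitz with constant $G_0=1/(\tau r)$. This is clear in the Lipschitz case. In the general case, at each point $z$ of the ball where $f_t$ is differentiable, Lemma~\ref{lem:curv} gives $\ip{\nabla f_t(z)}{y-z}\le1$ for $\norm{y-z}<\tau r$. Hence $\norm{\nabla f_t(z)}\le G_0$. The loss of each query is therefore at most $\varphi_t(x_s)+G_0h\le\varphi_t(x_s)+\tau$.

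In the Lipschitz case, $\varphi_t(y)\le f_t(y)+\tau\norm{\xi-y}\le f_t(y)+2\tau$. In the general case, $e^{-\varphi_t(y)}\ge(1-\tau)e^{-f_t(y)}$ gives the same bound.

For \eqref{eq:fd}, condition on the past, on $f_t$ and on $\zeta_i$. Then $q=p+\tau\xi$ is uniform on $B(p,\tau r)$. Put $q'=q+(1-\tau)hu_i$. By convexity, almost surely,
\[
0\le a_i-a_i^\circ\le(1-\tau)\ip{\nabla f_t(q')-\nabla f_t(q)}{u_i}.
\]
The supports of $q$ and $q'$ share a ball of radius $\tau r-h$. So the total variation distance between their laws is at most $1-(1-G_0h)^d\le dG_0h$. It follows that
\[
\E[a_i-a_i^\circ]\le2dG_0^2h=2dT^{-10}.
\]
By Markov's inequality and a union bound over at most $dT$ quotients, \eqref{eq:fd} fails with probability at most $2d^2T^{-5}\le T^{-2}$.
\end{proof}

\begin{lemma}\label{lem:lev}
Let $S=112\,d\log T$. There is a deterministic $Q$ such that, almost surely,
\[
\max_s\norm{\gamma_s}\le\eps,\qquad\sum_s\norm{\gamma_s}^2\le S,\qquad\sum_s\norm{\gamma_s}^4\le Q,
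\]
and
\begin{equation}\label{eq:small}
(d^2\eps^2+dQ)\log T\le2^{-14}k .
\end{equation}
In the general case, $g_s\in\Gamma(x_s)$ in every regular step, and there are at most $S/\eps^2$ regular auxiliary steps.
\end{lemma}

\begin{proof}
\emph{Single steps.} In the Lipschitz case, $\norm{v_s}^2\le2$ and $A_s\succeq2\eps^{-2}I_n$, so $\norm{\gamma_s}\le\eps$.

In the general case, the map $y\mapsto(1-\tau)y+\tau\xi$ sends $(1+\tau/2)\cX$ into $(1-\tau/2)\cX+(\tau/3)\cX$, which lies in the interior of $\cX$. Hence $\varphi_t$ is finite and $1$-exp-concave on $(1+\tau/2)\cX$. By Lemma~\ref{lem:curv}, $g_s\in\Gamma(x_s)$ in a real step, and the exit condition of the loop gives $\norm{\gamma_s}\le\eps$. In an auxiliary step, $\norm{\gamma_s}=\eps$, and $g_s\in\Gamma(x_s)$ because this set is convex and contains $0$. Finally, $(1+\tau/2)\cX$ contains $B(x_s,\tau r)$. So $\norm{g_s}\le3dT$ and $\norm{v_s}^2\le18T^4$.

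\emph{Sum of squares.} By \eqref{eq:sand}, $\norm{v_s}_{V_s^{-1}}^2\le2\eps^2\le1$. Therefore
\[
\norm{\gamma_s}^2\le2\norm{v_s}_{V_s^{-1}}^2\le4\log\bigl(1+\norm{v_s}_{V_s^{-1}}^2\bigr)=4\log\frac{\det V_{s+1}}{\det V_s}.
\]
Fix $s$ and let $\Sigma=\sum_{j\le s}\norm{\gamma_j}^2$. At most $\Sigma/\eps^2$ of the first $s$ steps are regular and auxiliary. In both cases we obtain
\[
\Sigma\le4n\log\Bigl(1+\eps^2\sum_{j\le s}\norm{v_j}^2\Bigr)\le4n\log\bigl(1+18T^4(T+\Sigma)\bigr)\le28n\log T+\frac{4n}{T}\Sigma .
\]
Since $n\le2d$ and $T\ge16d$, this gives $\Sigma\le S$. The bound on the number of auxiliary steps follows.

\emph{Sum of fourth powers.} In the general case we take $Q=\eps^2S$. The left-hand side of \eqref{eq:small} is then at most $113ck$. In the Lipschitz case, the Cauchy--Schwarz inequality and the Sherman--Morrison formula give
\[
\norm{\gamma_s}^4\le4\norm{v_s}^2\,v_s^\top V_s^{-2}v_s\le16\bigl(\tr V_s^{-1}-\tr V_{s+1}^{-1}\bigr).
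\]
The sum is at most $16\tr V_1^{-1}\le8d\eps^2=:Q$, and the left-hand side of \eqref{eq:small} is $9ck$.
\end{proof}

\section{Concentration of the estimates}

We first control the matrix estimates. The proof adapts the trace-exponential method of \citet{aw} to a normalization that changes with time.

\begin{lemma}\label{lem:mat}
Let
\[
Z_s=V_s^{-1/2}\sum_{j<s}\bigl(\hat H_j^\circ-v_jv_j^\top\bigr)V_s^{-1/2}.
\]
With probability at least $1-T^{-2}$, we have $\norm{Z_s}\le1/4$ for all $s$. If \eqref{eq:fd} also holds, then $\sigma=\infty$.
\end{lemma}

\begin{proof}
Consider a regular real step. Let $B_s=V_s^{-1/2}A_sU_s$, so that $\norm{B_s}^2\le2$ by \eqref{eq:sand} and \eqref{eq:iso}. Define
\[
\Xi_i=\frac1k\,B_s\bigl((a_i^\circ)^2M(\zeta_i)-\gamma_s\gamma_s^\top\bigr)B_s^\top,\qquad i\le k.
\]
Given $\cG_s$, these matrices are independent and centered. By Lemma~\ref{lem:sphere} and $(a_i^\circ)^2\le d\eps^2$,
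\[
\norm{\Xi_i}\le\frac{4d^2\eps^2}k,\qquad\norm{\E_s\Xi_i^2}\le\frac{64d\norm{\gamma_s}^4}{k^2}.
\]
In all other steps, put $\Xi_i=0$. Then
\[
Z_{s+1}=K_s\Bigl(Z_s+\sum_i\Xi_i\Bigr)K_s^\top,\qquad K_s=V_{s+1}^{-1/2}V_s^{1/2},\qquad\norm{K_s}\le1 .
\]
Multiplication by $K_s$ or $K_s^\top$ does not increase any singular value. Hence, for $\lambda>0$,
\[
\tr\cosh(\lambda Z_{s+1})\le\tr\cosh\Bigl(\lambda Z_s+\lambda\sum_i\Xi_i\Bigr).
\]

Take $\lambda=32\log T$. By \eqref{eq:small}, $\lambda\norm{\Xi_i}\le1$, so $\E_se^{\pm\lambda\Xi_i}\preceq I_n+\lambda^2\E_s\Xi_i^2$. We apply the Golden--Thompson inequality $\tr e^{X+Y}\le\tr(e^Xe^Y)$ to $\Xi_k,\dots,\Xi_1$ in turn, for each of the two signs. This gives
\[
\E_s\tr\cosh(\lambda Z_{s+1})\le\exp\bigl(64\lambda^2d\norm{\gamma_s}^4/k\bigr)\tr\cosh(\lambda Z_s).
\]
Thus $\tr\cosh(\lambda Z_s)\exp\bigl(-64\lambda^2dk^{-1}\sum_{j<s}\norm{\gamma_j}^4\bigr)$ is a non-negative supermartingale that starts at $n$. With probability at least $1-T^{-2}$ it never exceeds $nT^2$. On this event, by \eqref{eq:small},
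\[
\norm{Z_s}\le\frac{\log(2nT^2)}\lambda+\frac{64\lambda dQ}k\le\frac18+\frac18\qquad\text{for all }s.
\]

Now assume \eqref{eq:fd} as well, and suppose that $\sigma<\infty$. Since $|a_i^\circ|\le1$, we have $|a_i^2-(a_i^\circ)^2|\le3T^{-4}$. For a real step $j<\sigma$, the inequality $V_j\preceq V_\sigma$ then gives
\[
\norm{V_\sigma^{-1/2}(\hat H_j-\hat H_j^\circ)V_\sigma^{-1/2}}\le6dT^{-4}.
\]
Summing over $j$,
\[
\norm{V_\sigma^{-1/2}(A_\sigma-V_\sigma)V_\sigma^{-1/2}}\le\tfrac14+6dT^{-3}\le\tfrac12 .
\]
So \eqref{eq:sand} holds at index $\sigma$, which is a contradiction.
\end{proof}

For the vector estimates we use the inequality of \citet{freedman}, in the following form. Let $(Y_s)$ be martingale differences with $Y_s\le b$, whose conditional variances sum to at most $\nu$. Then, with probability at least $1-e^{-\Lambda}$, all partial sums are at most $\sqrt{2\nu\Lambda}+b\Lambda$.

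\begin{lemma}\label{lem:vec}
Let $\delta\in[1/T,1)$, $\Lambda=\log(2/\delta)$ and $\rho_0^2=784\,S(d+\Lambda)/k$. Put $e_s=\hat v_s^\circ-v_s$ and $E_s=\sum_{j<s}e_j$. With probability at least $1-\delta/2-T^{-2}$,
\[
\sum_{s<\sigma}\norm{e_s}_{A_s^{-1}}^2\le\frac{3dS}k\qquad\text{and}\qquad\norm{E_s}_{V_s^{-1}}\le\rho_0\quad\text{for all }s.
\]
\end{lemma}

\begin{proof}
The vector $e_s$ vanishes unless step $s$ is regular and real. In that case
\[
e_s=A_sU_s\cdot\frac1k\sum_i(a_i^\circ\zeta_i-\gamma_s).
\]
By \eqref{eq:iso} and Lemma~\ref{lem:sphere}, we have $\E_se_s=0$ and, for any $\cG_s$-measurable $w$,
\[
\norm{e_s}_{A_s^{-1}}\le2d\eps,\qquad\E_s\norm{e_s}_{A_s^{-1}}^2\le\frac dk\norm{\gamma_s}^2,\qquad\E_s\ip{e_s}w^2\le\frac3k\norm{\gamma_s}^2\norm w_{A_s}^2 .
\]

If $0\le X_s\le b$, then $\exp\bigl(b^{-1}\sum_{j<s}(X_j-2\E_jX_j)\bigr)$ is a supermartingale, because $e^u\le1+2u$ on $[0,1]$. Apply this to $X_s=\norm{e_s}_{A_s^{-1}}^2$ with $b=4d^2\eps^2$. With probability at least $1-T^{-2}$,
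\[
\sum_sX_s\le\frac{2dS}k+8d^2\eps^2\log T\le\frac{3dS}k ,
\]
where we used \eqref{eq:small} and $k\le dS/k$. This is the first claim.

Let $N_s=\norm{E_s}_{V_s^{-1}}^2$. Since $V_{s+1}\succeq V_s$,
\begin{equation}\label{eq:rec}
N_{s+1}\le N_s+2\ip{e_s}{V_s^{-1}E_s}+2X_s .
\end{equation}
Put $Y_s=\ip{e_s}{V_s^{-1}E_s}\mathbf 1\{N_s\le\rho_0^2\}$. In a regular step, $\norm{V_s^{-1}E_s}_{A_s}^2\le2N_s$. So $(Y_s)$ is a martingale difference sequence with $|Y_s|\le3d\eps\rho_0$, and its conditional variances sum to at most $6S\rho_0^2/k$.

Since $\Lambda\le2\log T$, inequality \eqref{eq:small} gives $(d\eps\Lambda)^2\le k\log T\le dS/k$. By Freedman's inequality, with probability at least $1-\delta/2$, for all $s$,
\[
\sum_{j\le s}Y_j\le\rho_0\bigl(\sqrt{12S\Lambda/k}+3d\eps\Lambda\bigr)\le7\rho_0\sqrt{S(d+\Lambda)/k}=\rho_0^2/4 .
\]
On the intersection of the two events we conclude by induction. If $N_1,\dots,N_s\le\rho_0^2$, then summing \eqref{eq:rec} gives $N_{s+1}\le\rho_0^2/2+6dS/k\le\rho_0^2$.
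\end{proof}

\section{A second-order bound for the proofs of Theorems~\ref{thm:lip} and~\ref{thm:gen}}

Write $\ell_s(y)=\ip{g_s}{y-x_s}=\ip{v_s}{\bar y}$. Let $L,A,V$ be the values of $L_s,A_s,V_s$ after the last step. Since $\norm{\bar y}^2\le2$ for $y\in\cX$,
\begin{equation}\label{eq:W}
\norm{\bar y}_V^2\le8\eps^{-2}+\sum_s\ell_s(y)^2 .
\end{equation}

\begin{proposition}\label{prop}
Let $\delta\in[1/T,1)$ and $\rho=3\rho_0$. With probability at least $1-\delta$, we have $\sigma=\infty$ and
\[
-\sum_s\ell_s(y)\le\rho\,\norm{\bar y}_V\qquad\text{for all }y\in\cX .
\]
Here $\rho^2\le C_1(d/k)(d+\log(1/\delta))\log T$, for a numerical constant $C_1$ that does not depend on $c$.
\end{proposition}

\begin{proof}
We work on the intersection of the events of Lemmas~\ref{lem:fd}, \ref{lem:mat} and~\ref{lem:vec}. Its probability is at least $1-\delta/2-3T^{-2}\ge1-\delta$, and on it $\sigma=\infty$.

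Let $F_s(w)=2\ip{L_s}w+\norm w_{A_s}^2$. Let $w_s$ be its minimizer over $\cC$, and put $P_s=-F_s(w_s)$, so that $P_1=0$. In both kinds of steps, $\ip{\hat v_s}{\bar x_s}=0$ and $\hat H_s\bar x_s=0$. As $w_s$ is a multiple of $\bar x_s$,
\[
F_{s+1}(w_s)=F_s(w_s),\qquad\nabla F_{s+1}(w_s)=\nabla F_s(w_s)+2\hat v_s .
\]
For $w\in\cC$, optimality of $w_s$ gives $\ip{\nabla F_s(w_s)}{w-w_s}\ge0$. Therefore
\[
F_{s+1}(w)\ge-P_s+2\ip{\hat v_s}{w-w_s}+\norm{w-w_s}_{A_{s+1}}^2\ge-P_s-\norm{\hat v_s}_{A_{s+1}^{-1}}^2 .
\]
This argument does not require $\hat H_s$ to be positive semidefinite.

By \eqref{eq:sand}, $A_{s+1}\succeq V_s/2\succeq A_s/4$. Write $\hat v_s=v_s+e_s+(\hat v_s-\hat v_s^\circ)$. The last term vanishes in auxiliary steps. In real steps, its $A_s^{-1}$-norm is at most $\sqrt d\,T^{-4}$ by \eqref{eq:fd}. The final value $P$ of $P_s$ thus satisfies
\[
P\le4\sum_s\norm{\hat v_s}_{A_s^{-1}}^2\le12\Bigl(S+\frac{3dS}k+dT^{-7}\Bigr)\le\frac{60\,dS}k .
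\]

For $y\in\cX$ and every $\lambda\ge0$ we have $2\lambda\ip L{\bar y}+\lambda^2\norm{\bar y}_A^2\ge-P$. Optimizing over $\lambda$ gives
\[
-\ip L{\bar y}\le\sqrt P\,\norm{\bar y}_A\le\sqrt{2P}\,\norm{\bar y}_V\le\rho_0\norm{\bar y}_V .
\]
Finally, by Lemma~\ref{lem:vec} and \eqref{eq:fd},
\[
\Bigl\lVert L-\sum_sv_s\Bigr\rVert_{V^{-1}}\le\rho_0+\sqrt{2d}\,T^{-3}\le2\rho_0 .
\]
The last two displays imply $-\sum_s\ip{v_s}{\bar y}\le3\rho_0\norm{\bar y}_V$.
\end{proof}

\section{Proof of Theorems~\ref{thm:lip} and~\ref{thm:gen}}

We work on the event of Proposition~\ref{prop}. Let $s(t)$ be the real step of round $t$. By Lemma~\ref{lem:fd}, the normalized regret satisfies
\begin{equation}\label{eq:red}
\cR_T^+\le3+\sup_{y\in\cX}\Delta(y),\qquad\Delta(y):=\sum_{t=1}^T\bigl(\varphi_t(x_{s(t)})-\varphi_t(y)\bigr).
\end{equation}
Fix $y\in\cX$, and write $\ell_s=\ell_s(y)$.

\subsection{Lipschitz losses}

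The normalized functions $\varphi_t$ are $\eta'$-exp-concave with $\eta'=\eta GD$, and $|\ell_s|\le1$. Hence $\psi(\eta'\ell_s)/\eta'\ge\beta\ell_s^2$, where $\beta=\min\{\eta',1\}/4$. Lemma~\ref{lem:curv}, Proposition~\ref{prop} and \eqref{eq:W} give
\[
\Delta(y)\le\frac{\sqrt8\,\rho}\eps+\rho\Bigl(\sum_s\ell_s^2\Bigr)^{1/2}-\beta\sum_s\ell_s^2\le\frac{\sqrt8\,\rho}\eps+\frac{\rho^2}{4\beta}.
\]
Since $\eps^{-2}=d^2\log T/(ck)\le\rho^2/c$, the right-hand side is at most a numerical constant times $(1+1/\eta')\rho^2$. We insert this in \eqref{eq:red} and multiply by $GD$ to undo the normalization. This proves the high-probability bound.

That bound reads $\mathbb P\bigl(\cR_T^+>b(d+u)\bigr)\le e^{-u}$ for $0<u\le\log T$, where $b=C(1/\eta+GD)(d/k)\log T$. We also always have $\cR_T^+\le GDT$. Integrating the tail gives $\E[\cR_T^+]\le b(d+1)+GD$, which proves the second claim after enlarging $C$.\qed

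\subsection{Unbounded losses}

Take $\delta=1/T$. Then $\rho^2\le2C_1d^2\log^2T/k$, so $\rho^2\eps^2\le2C_1c$. We choose $c$ small enough that $\rho\eps\le1/8$.

In a real step, Lemma~\ref{lem:curv} bounds the corresponding term of $\Delta(y)$ by $-\ell_s-\psi(\ell_s)$. In an auxiliary step we have $\ell_s\le1$, since $g_s\in\Gamma(x_s)$. Hence $\ell_s+\psi(\ell_s)\le2$, however negative $\ell_s$ may be. There are at most $S/\eps^2$ auxiliary steps. With $W=\norm{\bar y}_V$, Proposition~\ref{prop} gives
\[
\Delta(y)\le\sum_s\bigl(-\ell_s-\psi(\ell_s)\bigr)+\frac{2S}{\eps^2}\le\rho W-\sum_s\psi(\ell_s)+\frac{2S}{\eps^2},
\]
where the sums run over all steps.

Next, $|\ell_s|\le\norm{v_s}_{A_s^{-1}}\norm{\bar y}_{A_s}\le2\eps W$. Put $\mu=\max\{1,2\eps W\}$. Then $\psi(\ell_s)\ge\ell_s^2/(4\mu)$ for every $s$, and \eqref{eq:W} yields
\[
\Delta(y)\le\rho W-\frac{W^2}{4\mu}+\frac{2+2S}{\eps^2}.
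\]
If $\mu=1$, the first two terms add up to at most $\rho^2$. Otherwise their sum is $W(\rho-1/(8\eps))\le0$. In both cases,
\[
\Delta(y)\le\rho^2+\frac{2+2S}{\eps^2}=\cO\Bigl(\frac{d^3}k\log^3T\Bigr).
\]
We conclude by \eqref{eq:red}, and divide by $\eta$ to undo the normalization.\qed

\section{Proof of the lower bound, Theorem~\ref{thm:low}}

\paragraph{First step: The losses.}
Let $\alpha=4\eta\le1$. For a unit vector $g_t$, define
\[
f_t(x)=\frac1{2\alpha}\bigl(1-\alpha\ip{g_t}x\bigr)^2 .
\]
On $B(0,1)$ we have $\norm{\nabla f_t}\le2$ and $\nabla^2f_t=\alpha g_tg_t^\top\succeq\eta\nabla f_t\nabla f_t^\top$. So $f_t$ is $2$-Lipschitz and $\eta$-exp-concave.

For $\norm\theta\le1/2$, let the $g_t$ be i.i.d.\ under $\mathbb P_\theta$, with density $1+\alpha\ip\theta g$ relative to the uniform law on the unit sphere. The odd moments of the uniform law vanish. Hence $\E_\theta[g_t]=\alpha\theta/d$ and $\E_\theta[g_tg_t^\top]=I_d/d$. Since $z_t$ is independent of $g_t$,
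\begin{equation}\label{eq:excess}
\E_\theta[f_t(z_t)-f_t(\theta)]=\frac\alpha{2d}\,\E_\theta\norm{z_t-\theta}^2 .
\end{equation}

\paragraph{Second step: Information per round.}
Let $\Pi_t$ be the orthogonal projection onto the span of the queries of round $t$. Its rank is at most $m'$. The observed values are functions of the queries and of $Y_t=\Pi_tg_t$. So $z_t$ and $\Pi_t$ are functions of the transcript formed by the learner's random seed and $Y_1,\dots,Y_{t-1}$.

Under $\mathbb P_0$, the reflection $g\mapsto2\Pi_tg-g$ preserves the law of $g_t$ and fixes $Y_t$. The conditional mean of $g_t$, given the past and $Y_t$, is therefore $Y_t$. It follows that the likelihood ratio of the transcript before round $t$, relative to $\mathbb P_0$, is
\[
p_\theta=\prod_{j<t}\bigl(1+\alpha\ip\theta{Y_j}\bigr).
\]
The score $\nabla_\theta\log p_\theta$ is the sum of the vectors $\alpha Y_j/(1+\alpha\ip\theta{Y_j})$. Under $\mathbb P_\theta$, each of them has conditional mean $\alpha\E_0[Y_j\mid\text{past}]=0$. Its conditional second moment is
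\[
\alpha^2\,\E_0\Bigl[\frac{\norm{Y_j}^2}{1+\alpha\ip\theta{Y_j}}\Bigm|\text{past}\Bigr]\le\frac{2\alpha^2m'}d .
\]
Hence $\E_\theta\norm{\nabla_\theta\log p_\theta}^2\le2\alpha^2m'(t-1)/d$.

\paragraph{Third step: Averaging over $\theta$.}
We use the van Trees argument \citep{gl}. Let $b=1/(2\sqrt d)$. Draw the coordinates of $\theta$ independently, with density $b^{-1}\cos^2(\pi u/(2b))$ on $[-b,b]$, and let $\nu$ be their joint density. Then $\norm\theta\le1/2$, and $\E\norm{\nabla\log\nu(\theta)}^2=d\pi^2/b^2=4\pi^2d^2$.

Put $\Psi=\nabla_\theta\log(\nu(\theta)p_\theta)$. Since $\nu$ vanishes on the boundary of the cube, integration by parts in $\theta$ gives $\E\ip{z_t-\theta}\Psi=d$. The score is centered given $\theta$, so
\[
\E\norm\Psi^2\le4\pi^2d^2+2\alpha^2m'(t-1)/d .
\]
By the Cauchy--Schwarz inequality, $\E\norm{z_t-\theta}^2\ge d^2/\E\norm\Psi^2$. With \eqref{eq:excess}, and comparing the sum with an integral, we get
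\[
\E[\cR_T]\ge\sum_{t=1}^T\frac{\alpha d^2}{4\alpha^2m'(t-1)+8\pi^2d^3}\ge\frac{d^2}{4\alpha m'}\log\Bigl(1+\frac{\alpha^2m'T}{2\pi^2d^3}\Bigr).
\]
Substituting $\alpha=4\eta$ and using $16/(2\pi^2)\ge1/2$ gives the stated bound for the average over $(g_t)$. This sequence is drawn independently of the learner's seed, so some fixed sequence has an expected regret at least as large.\qed

\end{document}
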